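\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mpj}{\textsc{mpj}\xspace}
\newcommand{\tpj}{\textsc{tpj}\xspace}
\newcommand{\plr}{\textsc{plr}\xspace}
\newcommand{\mpjperm}{\textsc{mpj}^{\mathrm{perm}}}
\newcommand{\accz}{\mathsf{ACC}^0}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[Pointer Jumping Beyond the Square-Root Barrier]{Lower Bounds for
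Multi-Party Pointer Jumping Beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $k$-player pointer jumping, the layers of a graph with $n$ vertices
per layer are placed on the foreheads of $k$ players, who speak once
each, in order. The known lower bounds for unrestricted protocols already
hold for trees, where $O(n^{1/(k-1)})$ bits suffice. For three players
the record has long been Wigderson's $\Omega(\sqrt n)$, and Brody and
Chakrabarti asked whether the general problem is any harder than its tree
case. Our first result answers their question: three players need
$\Omega(\sqrt{n\log n})$ bits.

Our second result is a lower bound of $\Omega((n\log n)^{1/(k-1)})$ for
every $k\ge3$, with a constant that does not depend on $k$. This improves
the bound of Viola and Wigderson for each fixed $k$, and it extends the
range of nontrivial bounds from about $\sqrt{\log n}$ players to any
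$k=o(\log n)$. Both results hold for randomized protocols, even if the
middle layers are permutations.

The proof replaces the usual entropy count by a spectral argument. We
split the inputs consistent with a message into sub-Gaussian pieces, and
study a random walk that repeatedly resamples the input within such a
piece.
\end{abstract}

\maketitle

\section{Introduction}

The number-on-the-forehead (NOF) model of Chandra, Furst and
Lipton~\cite{CFL83} has $k$ players $\plr_1,\ldots,\plr_k$ and $k$
inputs, and $\plr_j$ sees all of the inputs but the $j$th. Lower bounds
in this model are scarce and have strong consequences. A good enough
bound for polylogarithmically many players would put a function outside
$\accz$, even if it applied only to \emph{one-way} protocols, where each
player speaks once in a fixed order~\cite{HG91,BT94}. The discrepancy
method of Babai, Nisan and Szegedy~\cite{BNS92}, however, gives nothing
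beyond $\log n$ players.\footnote{Logarithms are to base $2$, and $\ln$
is the natural logarithm.}

There is a second obstacle, which appears already with three players.
Suppose that the input hidden from the first speaker is just an index in
$[n]$. She must then write one message that helps with $n$ different
questions, much as the redundant bits of a data structure help with all
of its queries. The standard argument for such games stops at about
$\sqrt n$ bits; see~\cite{BHK01}, and~\cite{KW20} for a related game.
Pointer jumping is the basic example, and it is the subject of this
paper.

\subsection{The Pointer Jumping Problem and Previous Results}
\label{sec:prev}

An instance of $\mpj_k$ consists of a start vertex $i\in[n]$, functions
$f_2,\ldots,f_{k-1}:[n]\to[n]$, and a string $x$ of $n$ binary labels.
These $k$ inputs lie on the foreheads of $\plr_1,\ldots,\plr_k$, in that
order. The players speak in the same order, and $\plr_k$ must announce
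the label of the vertex $f_{k-1}\circ\cdots\circ f_2(i)$. In the
subproblem $\mpjperm_k$, every $f_j$ is a permutation. We write
$R(\cdot)$ for public-coin one-way NOF complexity with error $1/3$.

Wigderson proved that deterministic protocols for $\mpj_3$ need
$\Omega(\sqrt n)$ bits; the proof is presented in~\cite{BHK01}. Viola and
Wigderson~\cite{VW09} showed that
$R(\mpj_k)=\Omega(n^{1/(k-1)}/k^{O(k)})$, which is nontrivial for up to
$(\log n)^{1/2-\eps}$ players. As far as we know, these have remained the
best lower bounds for unrestricted protocols. Nearly linear bounds are
known when the players' views are limited, as in conservative, myopic and
collapsing protocols~\cite{DJS98,Cha07,BC08}. Recent lifting theorems for
the one-way model~\cite{YZ25,Wan26} concern functions composed with an
inner product gadget, rather than pointer jumping. In the other
direction, sublinear protocols were found by Pudl\'ak, R\"odl and
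Sgall~\cite{PRS97} for $\mpjperm_3$, and by Brody and
Chakrabarti~\cite{BC08} and Brody and Sanchez~\cite{BS15} for $\mpj_k$.

Both of the general lower bounds above apply to \emph{tree} pointer
jumping, $\tpj_k$, in which the possible pointers form a tree of degree
$n^{1/(k-1)}$. For constant $k$ they are tight for that problem, because
$\plr_1$ can write down the answer for every child of the root. Brody and
Chakrabarti~\cite{BC08} closed their paper by asking for a proof that
$\mpj_3$ is harder than $\tpj_3$.

One reason this is difficult is that Wigderson's argument is tight in an
amortized sense. The argument shows that if $\plr_2$ sends $m$ bits, then
$\plr_1$ must send $\Omega(n/m)$. Now let the labels be $F$-bit strings,
with $F$ very large. The coded caching scheme of Maddah-Ali and
Niesen~\cite{MN14} then gives a protocol in which $\plr_2$ sends $mF$
bits and $\plr_1$ sends at most $(n/m)F$. So the tradeoff cannot be
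improved by any argument whose conclusion scales with the length of the
labels, as a calculation with Shannon's inequalities typically does.

\subsection{Our Results}

We first improve the three-player bound, and with it the whole tradeoff.

\begin{thm}\label{thm:three}
  There is a constant $\alpha>0$ such that the following holds for
  $1\le m\le\alpha n$. If $\plr_2$ sends at most $m$ bits in a randomized
  protocol for $\mpjperm_3$ with error $1/3$, then $\plr_1$ sends at
  least $\alpha(n/m)\log(2m)$ bits in the worst case. In particular,
  \[
    R(\mpj_3)~\ge~R(\mpjperm_3)~=~\Omega\big(\sqrt{n\log n}\,\big)\,.
  \]
\end{thm}

This settles the question of Brody and Chakrabarti. Logarithmic gains of
this shape are familiar for \emph{linear} objects, such as rigid
matrices~\cite{Fri93} and linear index codes~\cite{GRW18}. The arguments
there use submatrices or count low-rank matrices.
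Theorem~\ref{thm:three} allows arbitrary messages and an arbitrary
decoding rule, so neither tool is available.

Our second result carries the gain to any number of players. It also
removes the factor $k^{O(k)}$ from the Viola--Wigderson bound.

\begin{thm}\label{thm:many}
  There is a constant $\alpha'>0$ such that, for all $k\ge3$ and
  $n\ge2$,
  \[
    R(\mpj_k)~\ge~R(\mpjperm_k)~\ge~\alpha'\,(n\log n)^{1/(k-1)}\,.
  \]
\end{thm}

Thus $\mpj_k$ is asymptotically harder than $\tpj_k$ for every fixed
$k\ge3$. The bound tends to infinity whenever $k=o(\log n)$, so it
reaches the limit of the discrepancy method. We stress what is not
proved. For fixed $k$ the improvement is a power of $\log n$, not of $n$,
and we obtain nothing for more than $\log n$ players.

Several ingredients have precedents. We consider all $t$-tuples of
questions at once and bound a spectral norm. This resembles the bound of
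Kerenidis and de Wolf for locally decodable codes~\cite{KdW04} and the
recent cell-probe bounds of~\cite{KPI25,GLY25}, where a query reads a few
cells instead of receiving an arbitrary long message. Decompositions of a
measure into concentrated pieces or exponential tilts were developed by
Austin~\cite{Aus18} and Eldan~\cite{Eld18}; Lemma~\ref{lem:pieces} is a
simple statement in that spirit. The last step of Lemma~\ref{lem:walk} is
an analogue of the level-$k$ inequality~\cite{KKL88}, which was used for
one-way communication in~\cite{GKKRW08}. We eliminate players by running
many copies of the protocol after one first message, following Wigderson
and Viola--Wigderson. The main new ingredient is Lemma~\ref{lem:walk}.

\subsection{Organization}

Section~\ref{sec:three} sets up notation and proves
Theorem~\ref{thm:three}, by way of a correlation bound for many pointers.
Section~\ref{sec:many} derives Theorem~\ref{thm:many} from the same
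bound. The proofs are self-contained.

\section{A $3$-Player Lower Bound}\label{sec:three}

\subsection{Preliminaries, Notation and Overall Plan}

Labels and outputs are signs, so that $x\in\cube$. The uniform
distribution on $\cube$ is denoted $U$. We write $v[s]$ for the $s$th
coordinate of a vector $v$, and $\|v\|$ for its Euclidean norm. As usual,
a deterministic protocol is a binary tree. Hence a player who sends at
most $c$ bits has at most $2^c$ possible messages, and the behavior of
the later players is defined after each of them. Messages may be empty,
and the output of $\plr_k$ is not counted in the cost.

We need a version of the problem with $t$ start vertices. In
$\mpj_k^{\oplus t}$, the forehead of $\plr_1$ carries a tuple
$I=(i_1,\ldots,i_t)\in[n]^t$, and the desired output is
\[
  \prod_{p=1}^t x\big[f_{k-1}\circ\cdots\circ f_2(i_p)\big]\,.
\]
The \emph{correlation} of a protocol is the expected product of its
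output and the desired output, when all inputs are independent and
uniform. In particular, each $f_j$ is a uniformly random function. For
$k=3$ we write $f$ for $f_2$.

The next lemma lets us work with this distribution from now on. Replacing
a function by a permutation that agrees with it is a device
from~\cite{BC08}.

\begin{lem}\label{lem:perm}
  A randomized protocol for $\mpjperm_k$ with error $1/3$ yields a
  deterministic protocol for $\mpj_k$ with correlation at least
  $2^{-2k}$, obeying the same bounds on message lengths.
\end{lem}
\begin{proof}
  Call $v$ \emph{lonely} for $f$ if $f^{-1}(f(v))=\{v\}$. For each $f$,
  fix a permutation $\pi_f$ that agrees with $f$ at all lonely points.
  The players run the given protocol with each $f_j$ replaced by
  $\pi_{f_j}$. Then $\plr_k$ checks whether each vertex on the path from
  $i$ is lonely for the function applied to it. If so, she gives the
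  protocol's output, which is correct with probability at least $2/3$. If
  not, she outputs a random sign. The check succeeds with probability
  $(1-1/n)^{(n-1)(k-2)}\ge e^{-(k-2)}$. So the correlation is at least
  $e^{-(k-2)}/3\ge2^{-2k}$, and we can fix the coins.
\end{proof}

For a tuple $J$, call a position \emph{unique} if its entry occurs
nowhere else in $J$. Let $\rep(J)$ be the number of positions that are
not unique.

\begin{fact}\label{fact:rep}
  If $1\le N\le n$ and $J$ is uniform in $[n]^N$, then
  $\Pr[\rep(J)\ge q]\le2^N(N/n)^{q/2}$ for every $q\ge0$.
\end{fact}
\begin{proof}
  If $\rep(J)\ge q$, then at least $q/2$ positions repeat an earlier
  entry. Given the earlier entries, a position does so with probability
  at most $N/n$. Take a union bound over the sets of positions.
\end{proof}

The plan is as follows. Suppose $\plr_2$ sends $m$ bits, and let $t$ be a
small multiple of $n/m$. Her messages for $t$ different start vertices
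leave most of $x$ undetermined. So the message of $\plr_1$ must supply
about $t$ missing labels, which is Wigderson's bound. That argument uses
only one $t$-tuple of start vertices, whereas the same first message has
to serve all $n^t$ of them. We show that, for a random $f$, different
tuples make nearly orthogonal demands on it. This forces its length up to
$\Omega(t\log(n/t))$. The precise statement is the following.

\begin{thm}\label{thm:corr}
  There is a constant $C_0\ge1$ such that the following holds for
  $0<\eta\le1$ and $1\le t\le\eta^2n/C_0$. Consider a deterministic
  protocol for $\mpj_3^{\oplus t}$ in which $\plr_1$ sends at most $r$
  bits and $\plr_2$ sends at most $\eta n$ bits. Its correlation is at
  most
  \[
    \big(9\eta^{1/8}\big)^t+2^r\,(t/n)^{t/100}\,.
  \]
\end{thm}

The point is that the base of the second term is a power of $t/n$, rather
than a constant. We first derive Theorem~\ref{thm:three}. We then prove
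Theorem~\ref{thm:corr} in three stages. Section~\ref{sec:pieces} puts the
message of $\plr_2$ into a convenient form, Section~\ref{sec:walk} proves
the orthogonality statement, and Section~\ref{sec:corr} combines the two.

\subsection{From Correlation to Communication}

We state the tradeoff in the generality needed in Section~\ref{sec:many}.

\begin{lem}\label{lem:tradeoff}
  There is a constant $D\ge2$ with the following property. Let
  $0<\gamma\le1/2$, and let $t,m\ge1$ satisfy $tm\le\gamma^Dn$. Suppose a
  deterministic protocol for $\mpj_3^{\oplus t}$ has correlation at least
  $\gamma^t$, that $\plr_1$ sends at most $r$ bits, and that $\plr_2$
  sends at most $tm$ bits. Then $r\ge\gamma^D(n/m)\log(2m)$.
\end{lem}
\begin{proof}
  Set $\eta=(\gamma/18)^8$ and
  $\zeta=\min\{\eta^2/C_0,\,(\gamma/2)^{100}/2\}$. Choose the constant
  $D\ge 2$ so that $\gamma^D\le\zeta/200$ for all $\gamma\le1/2$. Since
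  $\zeta n/m\ge2t$, there is an even $b$ such that $T:=bt$ satisfies
  \[
    \zeta n/(2m)~\le~T~\le~\zeta n/m\,.
  \]
  Split a $T$-tuple into $b$ tuples of length $t$, run the protocol on
  each, and multiply the outputs. As $\plr_1$ does not see the tuples,
  her message is the same in all runs and is sent only once. The messages
  of $\plr_2$ total at most $Tm\le\eta n$ bits.

  Let $F(f,x)$ be the correlation of the original protocol conditioned on
  $f$ and $x$. The new protocol has correlation
  $\E F^b\ge(\E F)^b\ge\gamma^T$. Since $T\le\eta^2n/C_0$,
  Theorem~\ref{thm:corr} gives
  \[
    2^r(T/n)^{T/100}~\ge~\gamma^T-(\gamma/2)^T~\ge~(\gamma/2)^T\,.
  \]
  Taking logarithms and using $n/T\ge m/\zeta$, we get
  \[
    r~\ge~\frac{T}{100}\log\frac{m(\gamma/2)^{100}}{\zeta}
    ~\ge~\frac{\zeta n}{200m}\log(2m)\,.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
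  Apply Lemma~\ref{lem:perm}, and then Lemma~\ref{lem:tradeoff} with
  $t=1$ and $\gamma=2^{-6}$. This gives the tradeoff with
  $\alpha=\gamma^D$. A protocol of total cost $c\le\alpha n$ therefore
  satisfies $c^2\ge\alpha n\log(2c)$. It follows that
  $c\ge\sqrt{\alpha n}$, and hence that $c^2=\Omega(n\log n)$.
\end{proof}

\subsection{Sub-Gaussian Pieces}\label{sec:pieces}

The strings $x$ consistent with a message of $\plr_2$ can form an
arbitrary set, and the message may reveal a little about every label. We
shall split each such set into pieces on which every linear function of
$x$ is concentrated about its mean.

\begin{defn}
  A distribution $\nu$ on $\cube$ with mean $\mu\in[-1,1]^n$ is
  \emph{sub-Gaussian} if
  \[
    \E_{X\sim\nu}e^{\ang{v,X-\mu}}~\le~e^{\|v\|^2}
    \qquad\text{for all }v\in\R^n\,.
  \]
  A \emph{decomposition} is an identity
  $U=\sum_{\tau\in\cT}w_\tau\nu_\tau$, where $\cT$ is finite, the weights
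  $w_\tau$ are positive, and each \emph{piece} $\nu_\tau$ is a
  sub-Gaussian distribution. We write $\mu_\tau$ for the mean of
  $\nu_\tau$. The quantities $w(\tau\mid x):=w_\tau\nu_\tau(x)/U(x)$ form
  a distribution on $\cT$ for each $x$.
\end{defn}

\begin{lem}\label{lem:tilt}
  Let $\sigma$ be a distribution on $\cube$ with $\sigma\le e^dU$
  pointwise. There is a sub-Gaussian distribution $\nu$, with the same
  support as $\sigma$, whose mean satisfies $\|\mu\|^2\le8d$.
\end{lem}
\begin{proof}
  Let $\Phi(h)=\ln\E_{X\sim\sigma}e^{\ang{h,X}}$ for $h\in\R^n$. Since
  $\cosh y\le e^{y^2/2}$, we have $\Phi(h)\le d+\|h\|^2/2$. Thus
  $\Phi(h)-\|h\|^2$ attains a maximum, say at $h^*$. The maximum is at
  least $\Phi(0)=0$, so $\|h^*\|^2\le2d$.

  Let $\nu(x)$ be proportional to $e^{\ang{h^*,x}}\sigma(x)$. Its mean is
  $\mu=\nabla\Phi(h^*)=2h^*$, so $\|\mu\|^2\le8d$. By maximality, for
  every $v$,
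  \[
    \ln\E_{X\sim\nu}e^{\ang{v,X}}
    ~=~\Phi(h^*+v)-\Phi(h^*)
    ~\le~\|h^*+v\|^2-\|h^*\|^2
    ~=~\ang{v,\mu}+\|v\|^2\,.\qedhere
  \]
\end{proof}

\begin{lem}\label{lem:pieces}
  Let $B$ be a function on $\cube$ that takes at most $2^{\eta n}$
  values. There is a decomposition such that $B$ is constant on the
  support of each piece, and the pieces with $\|\mu_\tau\|^2>16\eta n$
  have total weight at most $e^{-\eta n}$.
\end{lem}
\begin{proof}
  Let $\cG$ be the set of sub-Gaussian distributions that are supported
  within a fiber of $B$ and have $\|\mu\|^2\le16\eta n$. It is nonempty,
  by Lemma~\ref{lem:tilt} applied to the uniform distribution on a
  largest fiber. It is compact, and hence so is its convex hull. Choose
  $\lambda\in[0,1]$ as large as possible such that $\lambda\bar\nu\le U$
  pointwise for some $\bar\nu$ in this convex hull. Let
  $\xi=U-\lambda\bar\nu$ be the remainder.

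  Suppose $\xi$ has total mass greater than $e^{-\eta n}$. Then some
  fiber has $\xi$-mass at least $e^{-2\eta n}$. The normalized
  restriction $\sigma$ of $\xi$ to this fiber satisfies
  $\sigma\le e^{2\eta n}U$. Lemma~\ref{lem:tilt} gives $\nu\in\cG$ with
  the same support as $\sigma$. Then $\eps\nu\le\xi$ for some $\eps>0$,
  so $\lambda\bar\nu+\eps\nu\le U$. This contradicts the choice of
  $\lambda$.

  So $\xi$ has mass at most $e^{-\eta n}$. Write $\lambda\bar\nu$ as a
  finite combination of members of $\cG$, and write $\xi$ as a
  combination of point masses, which are trivially sub-Gaussian.
\end{proof}

\subsection{A Random Walk on the Labels}\label{sec:walk}

Suppose that a decomposition $(w_\tau,\nu_\tau)_{\tau\in\cT_I}$ is given
for every $I\in[n]^t$. We take the index sets $\cT_I$ to be disjoint, so
that $\tau$ determines $I$. Fix a nonempty set $A\subseteq[t]$. For
$f:[n]\to[n]$, $\tau\in\cT_I$ and $\phi:\cube\to[-1,1]$, define
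\[
  \chi_\tau(x)~:=~\prod_{p\in A}(x-\mu_\tau)[f(i_p)]\,,\qquad
  \Gamma_{A,f}(\phi)~:=~\E_I\sum_{\tau\in\cT_I}w_\tau
  \Big(\E_{X\sim\nu_\tau}\big[\phi(X)\chi_\tau(X)\big]\Big)^2\,,
\]
where $I$ is uniform. One should think of $\phi$ as describing the first
message. Then $\Gamma_{A,f}(\phi)$ measures how much it helps a typical
tuple, beyond what the piece already reveals. In the next lemma, $\phi$
may depend on $f$ in any way, but the decompositions may not.

\begin{lem}\label{lem:walk}
  For $1\le t\le n$ and a uniformly random function $f$,
  \[
    \E_f\,\max_\phi\,\Gamma_{A,f}(\phi)
    ~\le~\big(33\,(t/n)^{1/16}\big)^{|A|}\,.
  \]
\end{lem}
\begin{proof}
  Put $h=|A|$, $L=\lfloor\sqrt{n/t}\rfloor$ and $N=hL$, so that
  $N\le n/L$. If $L<200^2$, then the claimed bound exceeds the trivial
  bound $4^h$. So assume $L\ge200^2$.

  \smallskip\noindent\emph{Step 1: removing $\phi$.}
  Give the real functions on $\cube$ the inner product
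  $\ang{\phi,\psi}_U=\E_U[\phi\psi]$. For fixed $f$, define the operator
  \[
    (Q_I\psi)(x)~:=~\sum_{\tau\in\cT_I}w(\tau\mid x)\,\chi_\tau(x)
    \E_{X\sim\nu_\tau}\big[\chi_\tau(X)\psi(X)\big]\,.
  \]
  We have $\ang{\phi,Q_I\psi}_U=\sum_\tau
  w_\tau\E_{\nu_\tau}[\chi_\tau\phi]\,\E_{\nu_\tau}[\chi_\tau\psi]$. Thus
  $Q:=\E_IQ_I$ is self-adjoint and positive semidefinite, and
  $\Gamma_{A,f}(\phi)=\ang{\phi,Q\phi}_U$. Since
  $\ang{\phi,\phi}_U\le1$, H\"older's inequality in an eigenbasis of $Q$
  gives
  \begin{equation}\label{eq:power}
    \Gamma_{A,f}(\phi)^L~\le~\ang{\phi,Q^L\phi}_U
    ~=~\E_{\bI}\,\ang{\phi,Q_{I_1}\cdots Q_{I_L}\phi}_U\,.
  \end{equation}
  Here $\bI=(I_1,\ldots,I_L)$ consists of independent uniform tuples
  $I_\ell=(i_{\ell,1},\ldots,i_{\ell,t})$.

  For fixed $\bI$, consider the random walk
  $\omega=(X_0,\tau_1,X_1,\ldots,\tau_L,X_L)$ defined as follows. Draw
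  $X_0$ from $U$. At step $\ell$, draw $\tau_\ell\in\cT_{I_\ell}$ from
  $w(\cdot\mid X_{\ell-1})$, and then draw $X_\ell$ from
  $\nu_{\tau_\ell}$. The law of $\omega$ does not depend on $f$. Define
  vectors $y_\ell\in[-4,4]^n$ and a weight $W_f$ by
  \[
    y_\ell[s]~:=~(X_{\ell-1}-\mu_{\tau_\ell})[s]\cdot
    (X_\ell-\mu_{\tau_\ell})[s]\,,\qquad
    W_f(\omega)~:=~\prod_{\ell=1}^L\prod_{p\in A}
    y_\ell[f(i_{\ell,p})]\,.
  \]
  Expanding the product of operators shows that
  \begin{equation}\label{eq:Z}
    \ang{\phi,Q_{I_1}\cdots Q_{I_L}\phi}_U
    ~=~\E_\omega\big[\phi(X_0)W_f(\omega)\phi(X_L)\big]
    ~\le~\E\,\big|\E[W_f\mid X_0,X_L]\big|~=:~Z(\bI,f)\,.
  \end{equation}
  The quantity $Z(\bI,f)$ does not involve $\phi$, and it is at most
  $4^N$.

  \smallskip\noindent\emph{Step 2: averaging over $f$.}
  Let $J$ be the $N$-tuple $(i_{\ell,p})_{\ell\in[L],\,p\in A}$. In
  Steps~2 and~3 we fix $\bI$ and assume that $\rep(J)\le N/2$. Let
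  $u_\ell\le h$ be the number of unique positions of $J$ that belong to
  step $\ell$. Then $u:=\sum_\ell u_\ell\ge N/2$.

  Let $(\omega,\omega')$ be two copies of the walk that have the same
  endpoints $(X_0,X_L)$ and are conditionally independent given these
  endpoints. By the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:pair}
    \big(\E_fZ(\bI,f)\big)^2
    ~\le~\E_f\E\big[\E[W_f\mid X_0,X_L]^2\big]
    ~=~\E_{\omega,\omega'}\E_f\big[W_f(\omega)W_f(\omega')\big]\,.
  \end{equation}
  Let $y'_\ell$ be the vectors belonging to $\omega'$, and put
  $\rho_\ell=\ang{y_\ell,y'_\ell}/n$. The values of $f$ at distinct
  points are independent and uniform. So in the inner expectation, each
  unique position of step $\ell$ contributes a factor $\rho_\ell$. Every
  other position contributes at most $16$ in absolute value. Hence
  \begin{equation}\label{eq:overlap}
    \big|\E_f[W_f(\omega)W_f(\omega')]\big|
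    ~\le~16^{N-u}\prod_{\ell=1}^L|\rho_\ell|^{u_\ell}\,.
  \end{equation}

  \smallskip\noindent\emph{Step 3: the two walks have small overlap.}
  Let $\mathcal E$ be the event that $\sum_\ell|\rho_\ell|>100\sqrt L$.
  First fix $\omega'$ arbitrarily, and let $\omega$ be a walk with
  \emph{no} conditioning on its endpoints. We can write
  \[
    n\rho_\ell~=~\ang{v_\ell,\,X_\ell-\mu_{\tau_\ell}}\,,\qquad
    \text{where }v_\ell[s]=(X_{\ell-1}-\mu_{\tau_\ell})[s]\cdot
    y'_\ell[s]\,.
  \]
  The vector $v_\ell$ is determined before $X_\ell$ is drawn from
  $\nu_{\tau_\ell}$, and $\|v_\ell\|^2\le64n$. As $\nu_{\tau_\ell}$ is
  sub-Gaussian, the conditional expectation of
  $\exp(\pm n\rho_\ell/\sqrt L)$, given the walk up to $\tau_\ell$, is at
  most $e^{64n/L}$. We multiply these bounds over the $L$ steps and sum
  over the $2^L$ choices of signs to get
  \[
    \E_\omega\exp\Big(\frac{n}{\sqrt L}\sum_\ell|\rho_\ell|\Big)
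    ~\le~2^Le^{64n}\,.
  \]
  By Markov's inequality, $\Pr_\omega[\mathcal E]\le2^ne^{-36n}$ for
  every fixed $\omega'$.

  Now return to the coupled pair. Suppose that a pair $z$ of endpoints
  has probability $p_z>0$. For any $\omega'$ with endpoints $z$,
  conditioning $\omega$ to have the same endpoints multiplies the
  probability of $\mathcal E$ by at most $1/p_z$. There are at most $4^n$
  pairs $z$, so
  \begin{equation}\label{eq:tail}
    \Pr_{\omega,\omega'}[\mathcal E]
    ~\le~\sum_zp_z\cdot\frac{2^ne^{-36n}}{p_z}
    ~\le~8^ne^{-36n}~\le~e^{-33n}~\le~L^{-N/4}\,.
  \end{equation}
  The last inequality holds because $N\ln L\le n$.

  Outside $\mathcal E$, the weighted AM--GM inequality gives
  \[
    \prod_\ell|\rho_\ell|^{u_\ell}
    ~\le~\Big(\frac1u\sum_\ell u_\ell|\rho_\ell|\Big)^u
    ~\le~\Big(\frac{100h\sqrt L}{hL/2}\Big)^u
    ~\le~\Big(\frac{200}{\sqrt L}\Big)^{N/2}
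    ~\le~15^NL^{-N/4}\,.
  \]
  On $\mathcal E$ we use the bound $|W_f(\omega)W_f(\omega')|\le16^N$.
  Together with \eqref{eq:pair}, \eqref{eq:overlap} and~\eqref{eq:tail},
  this yields $(\E_fZ(\bI,f))^2\le16^N(15^N+1)L^{-N/4}$. Therefore
  $\E_fZ(\bI,f)\le22^NL^{-N/8}$.

  \smallskip\noindent\emph{Step 4: averaging over $\bI$.}
  By Fact~\ref{fact:rep} and $N/n\le1/L$, the probability that
  $\rep(J)>N/2$ is at most $2^NL^{-N/4}$. Hence
  \[
    \E_{\bI,f}Z(\bI,f)~\le~22^NL^{-N/8}+8^NL^{-N/4}
    ~\le~30^NL^{-N/8}\,.
  \]
  By \eqref{eq:power}, \eqref{eq:Z} and Jensen's inequality, we conclude
  that $\E_f\max_\phi\Gamma_{A,f}(\phi)\le(30L^{-1/8})^h$. The lemma
  follows, since $L\ge\frac12\sqrt{n/t}$.
\end{proof}

Notice that the dimension $2^n$ enters this proof only in~\eqref{eq:tail},
as the price of conditioning on the endpoints. That price is paid once,
and it is shared among all $L$ steps. This is why the typical overlap
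$|\rho_\ell|$ is as small as $1/\sqrt L$.

\subsection{Proof of the Correlation Bound}\label{sec:corr}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
  Put $\delta=9\eta^{1/8}$. We may assume that $\delta<1$. Let
  $L=\lfloor\sqrt{n/t}\rfloor$. If $C_0\ge4$, then $L\ge1/\eta$, and so
  $\eta n\ge n/L\ge tL$.

  For a possible first message $a$, let $\plr_2$ and $\plr_3$ act as if
  $a$ had been sent. Let $F_a(f,x)$ be the expectation, over $I$, of the
  product of their output and the desired output. The actual first
  message $a(f,x)$ does not depend on $I$. So, writing
  $y_+=\max\{y,0\}$, the correlation is
  \[
    \E_{f,x}F_{a(f,x)}(f,x)
    ~\le~\delta^t+\sum_a\E_{f,x}\big(|F_a(f,x)|-\delta^t\big)_+\,.
  \]
  There are at most $2^r$ messages $a$. It therefore suffices to fix one,
  write $F=F_a$, and prove that
  \begin{equation}\label{eq:goal}
    \E_{f,x}\big(|F(f,x)|-\delta^t\big)_+~\le~(t/n)^{t/100}\,.
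  \end{equation}

  With $a$ fixed, the message of $\plr_2$ is a function $B_I(x)$ that
  does not depend on $f$. Apply Lemma~\ref{lem:pieces} to each $B_I$.
  Call a piece \emph{regular} if $\|\mu_\tau\|^2\le16\eta n$. A regular
  piece satisfies
  \begin{equation}\label{eq:kappa}
    \frac1n\sum_{s=1}^n\big|\mu_\tau[s]\big|~\le~\kappa\,,\qquad
    \text{where }\kappa:=4\sqrt\eta<1\,.
  \end{equation}
  On the support of a piece $\nu_\tau$, the output of $\plr_3$ is a sign
  $g_{\tau,f}$ that depends only on $\tau$ and $f$. Substitute
  $x=\mu_\tau+(x-\mu_\tau)$ in the desired output and expand. This gives
  $F=\sum_{A\subseteq[t]}F^A$, where
  \[
    F^A(f,x)~:=~\E_I\sum_{\tau\in\cT_I}w(\tau\mid x)\,g_{\tau,f}
    \prod_{p\notin A}\mu_\tau[f(i_p)]
    \prod_{p\in A}(x-\mu_\tau)[f(i_p)]\,.
  \]

  \smallskip\noindent\emph{Terms with $|A|\ge t/2$.}
  For fixed $f$, let $\phi(x)$ be the sign of $F^A(f,x)$. Since
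  $U(x)w(\tau\mid x)=w_\tau\nu_\tau(x)$, we have
  \[
    \E_x|F^A|~=~\E_x[\phi F^A]
    ~\le~\E_I\sum_{\tau\in\cT_I}w_\tau
    \big|\E_{\nu_\tau}[\phi\chi_\tau]\big|
    ~\le~\sqrt{\Gamma_{A,f}(\phi)}\,.
  \]
  Take $C_0\ge33^{16}$. Then Lemma~\ref{lem:walk} and Jensen's inequality
  give
  \begin{equation}\label{eq:large}
    \sum_{|A|\ge t/2}\E_{f,x}|F^A|
    ~\le~2^t\big(33\,(t/n)^{1/16}\big)^{t/4}\,.
  \end{equation}

  \smallskip\noindent\emph{Terms with $|A|<t/2$.}
  For fixed $x$, draw $I$ uniformly and then draw $\tau\in\cT_I$ from
  $w(\cdot\mid x)$. Define
  \[
    H(x)~:=~\Pr_{I,\tau}[\tau\text{ is not regular}]\,,\qquad
    G_A(f,x)~:=~\E_{I,\tau}\Big[\mathbf 1_{\tau\text{ regular}}
    \prod_{p\notin A}\big|\mu_\tau[f(i_p)]\big|\Big]\,.
  \]
  Then $|F^A|\le2^{|A|}(G_A+H)$ and $0\le G_A\le1$. By
  Lemma~\ref{lem:pieces}, $\E_xH\le e^{-\eta n}\le2^{-tL}$.

  We bound the $L$th moment of $G_A$ over $f$, with $x$ still fixed. The
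  power $G_A^L$ is an expectation over $L$ independent pairs
  $(I_\ell,\tau_\ell)$, whose law does not depend on $f$. It involves the
  values of $f$ at the entries of the uniform tuple
  $J=(i_{\ell,p})_{\ell\in[L],\,p\notin A}$. The length $N$ of this tuple
  satisfies $tL/2<N\le n/L$. When we average over $f$, each unique
  position contributes a factor of at most $\kappa$,
  by~\eqref{eq:kappa}. Every other position contributes at most $1$. So
  Fact~\ref{fact:rep} gives
  \[
    \E_fG_A^L~\le~\kappa^{N/2}+2^NL^{-N/4}
    ~\le~2\kappa^{N/2}~\le~2\kappa^{tL/4}\,,
  \]
  where we used $2L^{-1/4}\le2\eta^{1/4}=\kappa^{1/2}$. By Markov's
  inequality,
  \[
    \Pr_f\big[G_A>(2\kappa^{1/4})^t\big]~\le~2\cdot2^{-tL}\,.
  \]
  Now $\sum_A2^{|A|}=3^t$ and $6\kappa^{1/4}\le\delta$. It follows that
  \begin{equation}\label{eq:small}
    \E_{f,x}\Big(\sum_{|A|<t/2}|F^A|-\delta^t\Big)_+
    ~\le~3^t\big(2\cdot2^{-tL}+2^{-tL}\big)~\le~(9\cdot2^{-L})^t\,.
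  \end{equation}

  Finally, $n/t\ge C_0$. If $C_0$ is large enough, then the right sides
  of \eqref{eq:large} and~\eqref{eq:small} are each at most
  $\big(\frac12(t/n)^{1/100}\big)^t$. Adding them proves~\eqref{eq:goal}.
\end{proof}

\section{A $k$-Player Lower Bound}\label{sec:many}

We prove Theorem~\ref{thm:many} by removing players from the front until
three remain. Each removal multiplies the number of pointers, as
in~\cite{VW09}. Our layers are not trees, so pointers can collide, and
losing a constant fraction of them in every round would cost too much
when $k$ is large. We therefore keep track of a compensation: collisions
are so unlikely that each lost pointer \emph{increases} the correlation.

Let $\cor_k(t,c)$ be the largest correlation of a deterministic protocol
for $\mpj_k^{\oplus t}$ of total cost at most $c$. For $t=0$ the desired
output is the empty product, and $\cor_k(0,c)=1$.

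\begin{lem}\label{lem:elim}
  Let $k\ge4$, let $b\ge2$ be even, let $\Lambda\ge1$, and suppose that
  $bt\le n/\Lambda^2$. There is an integer $t'$ with $0\le t'\le bt$ such
  that
  \[
    \cor_{k-1}(t',\,bc+1)~\ge~
    2^{-c}\,4^{-bt}\,\Lambda^{bt-t'}\,\cor_k(t,c)^b\,.
  \]
\end{lem}
\begin{proof}
  The case $t=0$ is trivial, so let $N=bt\ge1$. Take a protocol with
  correlation $\theta=\cor_k(t,c)$, and let $z=(f_2,\ldots,f_{k-1},x)$ be
  the view of $\plr_1$. Let $F_a(z)$ be the correlation, over $I$, when
  the other players act as if the first message were $a$. As $b$ is even,
  \[
    \sum_a\E_zF_a(z)^b~\ge~\E_zF_{a(z)}(z)^b~\ge~\theta^b\,.
  \]
  So we can fix $a$ with $\E_zF_a(z)^b\ge2^{-c}\theta^b$.

  Consider the following protocol for $\mpj_k^{\oplus N}$, in which
  $\plr_1$ is silent. The others split the tuple $J\in[n]^N$ into $b$
  tuples of length $t$. They run the original protocol on all of these in
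  parallel, with first message $a$, and $\plr_k$ multiplies the outputs.
  The cost is at most $bc$, and the correlation is $\E_zF_a(z)^b$. Let
  $\theta_J$ be this correlation conditioned on $J$. By
  Fact~\ref{fact:rep} and $N/n\le\Lambda^{-2}$,
  \[
    \E_J\Lambda^{\rep(J)}~\le~(N+1)2^N~\le~4^N\,.
  \]
  Since $\E_J\theta_J\ge2^{-c}\theta^b$, some $J$ satisfies
  $\theta_J\ge2^{-c}\theta^b4^{-N}\Lambda^{\rep(J)}$. Fix this $J$, and
  let $t'=N-\rep(J)$.

  Next, fix $f_2$ at all points except the $t'$ unique entries of $J$, in
  a way that does not decrease the correlation. The $t'$ remaining values
  of $f_2$ form a uniform tuple in $[n]^{t'}$ on the forehead of
  $\plr_2$. The desired output is now a product of two signs. The first
  is the value of $\mpj_{k-1}^{\oplus t'}$ on this tuple and
  $(f_3,\ldots,f_{k-1},x)$. The second comes from the positions of $J$
  that are not unique, and it depends only on $(f_3,\ldots,f_{k-1},x)$.
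  So $\plr_2$ can append the second sign to her message, and $\plr_k$ can
  multiply her output by it. The result is a protocol for
  $\mpj_{k-1}^{\oplus t'}$ with cost at most $bc+1$ and correlation at
  least $\theta_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
  Let $c=R(\mpjperm_k)$. By Lemma~\ref{lem:perm},
  $\cor_k(1,c)\ge2^{-2k}$. In particular $c\ge1$, because $\plr_k$ does
  not see $x$. Let $b$ be the least even integer greater than $c$, so
  that $b\le3c$. Put $\gamma=2^{-10k}$ and $\Lambda=1/\gamma$, and let
  $D$ be as in Lemma~\ref{lem:tradeoff}. We claim that
  \begin{equation}\label{eq:claim}
    b^{k-1}~\ge~\tfrac14\,\gamma^Dn\log(4b)\,.
  \end{equation}
  If $2b^{k-2}>\gamma^Dn$, this follows from $2b\ge\log(4b)$. So assume
  that $2b^{k-2}\le\gamma^Dn$. Since $D\ge2$, this implies
  $b^{k-3}\le n/\Lambda^2$.

  We show by induction on $j$, for $0\le j\le k-3$, that there is an
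  integer $t_j\le b^j$ with
  \begin{equation}\label{eq:induct}
    \cor_{k-j}\big(t_j,\,b^{j+1}-1\big)
    ~\ge~2^{-(2k+3j)b^j}\,\Lambda^{b^j-t_j}\,.
  \end{equation}
  For $j=0$, take $t_0=1$. Given~\eqref{eq:induct} for some $j<k-3$,
  apply Lemma~\ref{lem:elim}; this is allowed because
  $bt_j\le b^{k-3}\le n/\Lambda^2$. We obtain $t_{j+1}\le bt_j$ and a
  protocol of cost at most $b(b^{j+1}-1)+1\le b^{j+2}-1$. Its correlation
  is at least
  \[
    2^{-b^{j+1}}\,4^{-b^{j+1}}\,\Lambda^{bt_j-t_{j+1}}
    \Big(2^{-(2k+3j)b^j}\Lambda^{b^j-t_j}\Big)^b
    ~=~2^{-(2k+3j+3)b^{j+1}}\,\Lambda^{b^{j+1}-t_{j+1}}\,,
  \]
  as required.

  Now put $T=b^{k-3}$ and $t=t_{k-3}$. By~\eqref{eq:induct}, there is a
  protocol for $\mpj_3^{\oplus t}$ with cost at most $bT$ and correlation
  at least $2^{-5kT}2^{10k(T-t)}$. No correlation exceeds $1$, so
  $t\ge T/2$. The correlation is therefore at least
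  $2^{-5kT}\ge\gamma^t$, and $\plr_2$ sends at most $2bt$ bits. Apply
  Lemma~\ref{lem:tradeoff} with $m=2b$, which is allowed because
  $tm\le2b^{k-2}\le\gamma^Dn$. It gives
  \[
    b^{k-2}~=~bT~\ge~\gamma^D\,\frac{n}{2b}\,\log(4b)\,,
  \]
  and \eqref{eq:claim} follows.

  Taking logarithms in~\eqref{eq:claim} shows that
  $\log n\le(k-1)\log b+10kD+2\le6kD\log(4b)$. Substituting this back
  into~\eqref{eq:claim}, we get
  \[
    (3c)^{k-1}~\ge~b^{k-1}~\ge~\frac{n\log n}{24kD\cdot2^{10kD}}\,.
  \]
  The $(k-1)$th root of the denominator is bounded by a constant
  independent of $k$. This proves the theorem.
\end{proof}

\section{Concluding Remarks}

We have shown that pointer jumping in layered graphs is strictly harder
than pointer jumping in trees, for every fixed number $k\ge3$ of players.
The extra hardness comes from the fact that one short message must serve
a great many tuples of pointers, even when no single tuple is hard enough
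to give the bound.

The method has a clear limit. Once $t$ exceeds $n/m$, the messages of
$\plr_2$ for $t$ start vertices may determine all of $x$. Below that
threshold there are only $n^t$ tuples to consider, which suggests that
the argument cannot give more than $O((n/m)\log n)$. A bound of
$n^{1/2+\eps}$ for $\mpj_3$ would thus seem to need another idea. A more
accessible question is whether the logarithmic factor can be gained in
every round of Section~\ref{sec:many}, and not only in the last. That
would give a bound of order $n^{1/(k-1)}(\log n)^{(k-2)/(k-1)}$. Finally,
the conjecture in~\cite{BC08} that $\mpj_k$ requires polynomial
communication for some polynomially large $k$ remains open.

\end{document}
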